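# A short proof of the central limit theorem for rectified flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mena, Kuchibhotla and Wasserman showed that the kernel regression estimator of the rectified flow map in dimension $d\ge2$ is asymptotically normal at rate $\sqrt{nh^{d-1}}$. We give a short, elementary proof with the same limit, valid on their whole bandwidth range. It rests on an exact formula for the estimation error and on a covariance bound that comes from the volume of a ball. The proof shows that their Morse-type hypothesis on the trajectory is unnecessary.

## 1. The theorem

### Setting

Let $X_0,X_1$ be random vectors in $\mathbb R^d$. Put $\Delta=X_1-X_0$ and $X_t=X_0+t\Delta$ for $t\in[0,1]$. If $(X_0,\Delta)$ has density $q$, then $(X_t,\Delta)$ has density $q_t(z,\delta)=q(z-t\delta,\delta)$. Define
$$
p_t(z)=\int q_t(z,\delta)\,d\delta,\qquad f_t(z)=\int\delta\,q_t(z,\delta)\,d\delta,\qquad v_t(z)=\frac{f_t(z)}{p_t(z)}=\mathbb E[\Delta\mid X_t=z].
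$$
Fix $x\in\mathbb R^d$. The rectified flow map of Liu, Gong and Liu [4] is $R(x)=z_1$, where
$$
\dot z_t=v_t(z_t),\qquad z_0=x. \tag{1}
$$
Given $n$ independent copies of $(X_0,X_1)$, a kernel $K$ and a bandwidth $h=h_n$, put $K_h=h^{-d}K(\cdot/h)$ and
$$
\hat p_t(z)=\frac1n\sum_{i=1}^nK_h(X_{ti}-z),\qquad
\hat f_t(z)=\frac1n\sum_{i=1}^n\Delta_iK_h(X_{ti}-z),\qquad
\hat v_t=\frac{\hat f_t}{\hat p_t}.
$$
The estimator is $\hat R(x)=\hat z_1$, where $\hat z$ solves (1) with $\hat v$ in place of $v$.

Fix $\beta>3/2$ and let $\ell=\lceil\beta\rceil-1$. The $C^\beta$ norm controls all derivatives of order at most $\ell$, together with the $(\beta-\ell)$-Hölder constants of those of order $\ell$. We assume:

- **(A1)** $q>0$, and $\|q(\cdot,\delta)\|_{C^\beta(\mathbb R^d)}\le Ce^{-c|\delta|}$ for some $C,c>0$ and all $\delta$. Equation (1) has a solution on $[0,1]$.
- **(A2)** $K$ has compact support and a Lipschitz gradient, $\int K=1$, and $\int u^\gamma K(u)\,du=0$ for $1\le|\gamma|\le\ell$.
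- **(A3)** $nh^{d+2}/\log(1/h)\to\infty$ and $nh^{d-1+2\beta}\to0$.

Let $A_t=Dv_t(z_t)$ be the Jacobian along the path. Let $\Psi$ solve $\dot\Psi_t=-\Psi_tA_t$ with $\Psi_1=I$. Equivalently, $\Psi_t=\Phi_1\Phi_t^{-1}$, where $\dot\Phi_t=A_t\Phi_t$ and $\Phi_0=I$.

**Theorem 1.** *Let $d\ge2$ and assume (A1)–(A3). With probability tending to one, $\hat z$ exists and is unique on $[0,1]$. Moreover,*
$$
\sqrt{nh^{d-1}}\,\bigl(\hat R(x)-R(x)\bigr)\ \Rightarrow\ N(0,\Sigma(x)),
$$
*where, with $\psi(y)=\int_{\mathbb R}\int_{\mathbb R^d}K(u+\omega y)K(u)\,du\,d\omega$ for $y\neq0$,*
$$
\Sigma(x)=\int_0^1\frac{\Psi_tQ_t\Psi_t^\top}{p_t(z_t)}\,dt,\qquad
Q_t=\mathbb E\bigl[(\Delta-\dot z_t)(\Delta-\dot z_t)^\top\psi(\Delta-\dot z_t)\,\big|\,X_t=z_t\bigr]. \tag{2}
$$

For symmetric $K$, one has $\psi(y)=\int_{\mathbb R}(K*K)(\omega y)\,d\omega$.

### Previous work

The limit (2) is due to Mena, Kuchibhotla and Wasserman [5, Theorem 8]. Their hypotheses (U1)–(U3) are the following.

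- **(U)** $X_0$ and $X_1$ are independent, with positive densities $p_j=e^{-\phi_j}$. Each $\phi_j$ is $\alpha$-strongly convex for some $\alpha>0$. Its derivatives of orders $2,\dots,\ell$ are bounded, and those of order $\ell$ are globally $(\beta-\ell)$-Hölder. Here $\beta\ge2$.

They take a compactly supported $C^2$ kernel of order $\lfloor\beta\rfloor$ that satisfies an entropy condition. Their bandwidth is a constant multiple of a power of $n$ with $n^{-1/(d+2+\varepsilon)}\ll h\ll n^{-1/(d-1+2\beta)}$. These conditions imply (A2) and (A3), and Lemma 4 below shows that (U) implies (A1). **So Theorem 1 contains their theorem.**

They also impose a Morse-type condition, (U4): the difference quotients of each coordinate of $\dot z_t$ must have boundedly many critical points, all uniformly nondegenerate. They describe this condition as generally hard to verify. Without it, they state a limit theorem with an $h$-dependent normalizing matrix.

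To my knowledge, theirs is the only earlier proof. It uses:

- Brascamp–Lieb and Poincaré inequalities to bound two derivatives of $v$;
- chaining to obtain uniform rates for $\hat v$ and two of its derivatives;
- a second-order expansion of the flow;
- six lemmas, built on (U4), to control the time that a given line spends near the path.

The closest antecedent is the theorem of Koltchinskii, Sakhanenko and Cai [3] on integral curves of a noisy autonomous field with known design density. From it we take the use of $C^1$ consistency and of Lyapunov's fourth-moment condition. The time rescaling $s=t+h\omega$ appears in both [3] and [5]. The covariance argument of [3] needs a lower bound on the speed of the chords of the curve. The corresponding relative speed here, $|\Delta-(z_s-z_t)/(s-t)|$, has no positive lower bound.

### What is new

1. **We average over $\Delta$ before integrating in time.** The two-time covariance is then bounded by the volume of a ball; see (7). This replaces the six lemmas and removes (U4).
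2. **We write the error exactly** as $\int_0^1\hat M_tG_t\,dt$, where $G_t$ is a sample mean; see (9). One integration by parts replaces the random weight $\hat M_t$ by its limit. No second derivatives or uniform rates are needed.

The second point also matters for the bandwidth range. The remainder bound in [5] contains the term $\log n/(nh^{d+1})$. This is $o((nh^{d-1})^{-1/2})$ only when $nh^{d+3}/\log^2n\to\infty$, which is part of the stated range. The proof below covers all of it. Independence and log-concavity are used only to check (A1).

Apart from calculus and basic ODE theory, we use two textbook facts.

*Bernstein's inequality* [2, Corollary 2.11]. Suppose $\mathbb E|Y|^m\le\frac12m!\,\sigma^2L^{m-2}$ for all integers $m\ge2$. Then the mean $\bar Y$ of $n$ independent copies satisfies
$$
\mathbb P(|\bar Y-\mathbb EY|>y)\le2\exp\bigl(-ny^2/(2\sigma^2+2Ly)\bigr),\qquad y>0.
$$

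*Lyapunov's theorem* (a case of [6, Proposition 2.27]). For each $n$, let $U_{n1},\dots,U_{nn}$ be i.i.d. centered vectors. If $n\operatorname{Cov}U_{n1}\to\Sigma$ and $n\mathbb E|U_{n1}|^4\to0$, then $\sum_iU_{ni}\Rightarrow N(0,\Sigma)$.

## 2. Proof of Theorem 1

Write $r=(nh^{d-1})^{-1/2}$. By (A3), $h\to0$ and $h^\beta=o(r)$. Let $K$ be supported in $\{|u|\le a\}$. Positive constants $C,c$ may change from line to line, and do not depend on $n$ or on the time variables.

By (A1) and dominated convergence, $p$ and $f$ are $C^1$ in $(t,z)$, and $p_t,f_t$ are bounded in $C^\beta$ uniformly in $t$. Since $p>0$, the field $v$ is $C^1$, so the solution of (1) is unique. Differentiating the definitions gives
$$
\partial_tp_t=-\operatorname{div}f_t,\qquad \partial_t\hat p_t=-\operatorname{div}\hat f_t. \tag{3}
$$
Since $q_t(z,\delta)\le Ce^{-c|\delta|}$, there is a constant $C_0$ such that, for all $t$, $z$ and integers $m\ge1$,
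$$
\mathbb E\bigl[(1+|\Delta|)^m\,\mathbf 1\{|X_t-z|\le ah\}\bigr]\le Ch^d\int(1+|\delta|)^me^{-c|\delta|}\,d\delta\le C_0^m\,m!\,h^d. \tag{4}
$$

### Step 1. A sample mean along the true path

Let $G_t=\hat f_t(z_t)-\dot z_t\,\hat p_t(z_t)$ and $S_t=\int_0^tG_s\,ds$. The process $G$ is the mean of $n$ independent copies of
$$
\xi_t=(\Delta-\dot z_t)\,K_h(X_t-z_t).
$$
Put $M_t=\Psi_t/p_t(z_t)$, a deterministic $C^1$ function of $t$.

**Lemma 2.** *We have $\sup_t\mathbb E|S_t|^2\le Cr^2$, and $r^{-1}\int_0^1M_tG_t\,dt\Rightarrow N(0,\Sigma(x))$.*

*Proof.* **Mean.** The function $g_t=f_t-\dot z_tp_t$ vanishes at $z_t$ and is bounded in $C^\beta$. Taylor's formula and (A2) give, uniformly in $t$,
$$
\mathbb E\xi_t=\int K(u)\,g_t(z_t+hu)\,du=O(h^\beta)=o(r). \tag{5}
$$

**Covariance.** For $\omega\ne0$, put $s=t+h\omega$. Let $\Gamma_h(t,\omega)=h^d\,\mathbb E[\xi_s\xi_t^\top]$ if $s\in[0,1]$, and let $\Gamma_h(t,\omega)=0$ otherwise. In the first case, let $b=(z_s-z_t)/(s-t)$. If $X_t=z_t+hu$ and $\Delta=\delta$, then $X_s-z_s=h\bigl(u+\omega(\delta-b)\bigr)$. Therefore
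$$
\Gamma_h(t,\omega)=\iint(\delta-\dot z_s)(\delta-\dot z_t)^\top K\bigl(u+\omega(\delta-b)\bigr)K(u)\,q_t(z_t+hu,\delta)\,du\,d\delta. \tag{6}
$$
The integrand is dominated by $C(1+|\delta|)^2e^{-c|\delta|}\mathbf 1\{|u|\le a\}$, which is both integrable and bounded. The integrand also vanishes unless $\delta$ lies in the ball $|\delta-b|\le2a/|\omega|$. Hence
$$
\boxed{\ |\Gamma_h(t,\omega)|\le C\min\{1,|\omega|^{-d}\}.\ } \tag{7}
$$
Because $d\ge2$, this bound is integrable over $\omega\in\mathbb R$.

Fix $t\in(0,1)$ and $\omega\neq0$, and let $h\to0$. Then $\dot z_s\to\dot z_t$ and $b\to\dot z_t$. By dominated convergence, $\Gamma_h(t,\omega)$ tends to $\Gamma_0(t,\omega)$, defined as (6) with $h=0$, $s=t$ and $b=\dot z_t$. The proof of (7) also bounds this limiting integral with absolute values inside. So Fubini's theorem applies and gives $\int\Gamma_0(t,\omega)\,d\omega=p_t(z_t)Q_t$.

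Let $\zeta=\int_0^1M_t\xi_t\,dt$. By (7) and dominated convergence,
$$
h^{d-1}\mathbb E[\zeta\zeta^\top]=\int_0^1\!\int_{-t/h}^{(1-t)/h}M_{t+h\omega}\Gamma_h(t,\omega)M_t^\top\,d\omega\,dt\ \longrightarrow\ \int_0^1p_t(z_t)M_tQ_tM_t^\top\,dt=\Sigma(x). \tag{8}
$$
The same change of variables gives, for every $\tau\in[0,1]$,
$$
\mathbb E\Bigl|\int_0^\tau\xi_t\,dt\Bigr|^2\le h^{1-d}\int_0^1\!\int_{\mathbb R}|\operatorname{tr}\Gamma_h(t,\omega)|\,d\omega\,dt\le Ch^{1-d}.
$$
With (5), this yields $\mathbb E|S_\tau|^2\le Ch^{1-d}/n+Ch^{2\beta}\le Cr^2$.

**Normality.** Let $\zeta_i$ be the copy of $\zeta$ built from the $i$th observation, and let $U_{ni}=(\zeta_i-\mathbb E\zeta)/(nr)$. By (5) and (8),
$$
r^{-1}\int_0^1M_tG_t\,dt=\sum_iU_{ni}+o(1),\qquad n\operatorname{Cov}U_{n1}=h^{d-1}\operatorname{Cov}\zeta\to\Sigma(x).
$$
Jensen's inequality and (4) give $\mathbb E|\zeta|^4\le C\sup_t\mathbb E|\xi_t|^4\le Ch^{-3d}$. Thus
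$$
n\mathbb E|U_{n1}|^4\le Cn(nr)^{-4}h^{-3d}=\frac{C}{nh^{d+2}}\to0,
$$
and Lyapunov's theorem applies. ∎

### Step 2. Consistency

**Lemma 3.** *Let $B$ be a closed ball. Then $\hat p$, $\hat f$ and their first $z$-derivatives converge in probability to $p$, $f$ and their first $z$-derivatives, uniformly on $[0,1]\times B$.*

*Proof.* Each scalar component in question equals $h^{-d}\bar Y$ or $h^{-d-1}\bar Y$, where $\bar Y$ is the sample mean of
$$
Y(t,z)=w(\Delta)\,H\bigl((X_t-z)/h\bigr).
$$
Here $w$ is $1$ or a coordinate function, and $H$ is $K$ or $-\partial_jK$.

The expectation of the component is $\int K(u)g_t(z+hu)\,du$, where $g$ now denotes its population counterpart. (For a derivative, integrate by parts.) Since $g$ is continuous in $(t,z)$, this expectation tends to $g$ uniformly on $[0,1]\times B$. It remains to show that $\sup|\bar Y-\mathbb EY|=o_P(h^{d+1})$.

By (4) and Bernstein's inequality, for each $(t,z)$ and each $\varepsilon\in(0,1)$,
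$$
\mathbb P\bigl(|\bar Y-\mathbb EY|>\varepsilon h^{d+1}\bigr)\le2\exp(-c\varepsilon^2nh^{d+2}).
$$
Take an $h^{d+3}$-net of $[0,1]\times B$ with $O(h^{-(d+1)(d+3)})$ points. By (A3), the union bound over this net tends to zero. The function $Y$ is Lipschitz in $(t,z)$ with constant $C(1+|\Delta|)^2/h$. So $\bar Y-\mathbb EY$ has Lipschitz constant $O_P(1/h)$, and passing from the net to the whole set costs only $O_P(h^{d+2})$. ∎

### Step 3. An exact formula for the error

Let $B$ be a closed ball containing every point within distance $1$ of the path $(z_t)$. The function $p$ has a positive minimum on $[0,1]\times B$. By Lemma 3, with probability tending to one, $\hat p>0$ on this set, and then $\hat v$ is $C^1$ there. Moreover, $\hat v\to v$ and $D\hat v\to Dv$ uniformly on this set, in probability.

Put $\eta_t=\hat z_t-z_t$. As long as $\hat z$ stays in $B$,
$$
|\dot\eta_t|\le\sup_{[0,1]\times B}|\hat v-v|+C|\eta_t|.
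$$
Gronwall's inequality then gives $|\eta_t|\le e^C\sup|\hat v-v|=o_P(1)$. So with probability tending to one, $\hat z$ never reaches $\partial B$, and it exists and is unique on $[0,1]$. We work on that event.

Since $\sup_t|\eta_t|=o_P(1)$,
$$
\hat A_t:=\int_0^1D\hat v_t(z_t+\theta\eta_t)\,d\theta\ \longrightarrow\ A_t
$$
uniformly in $t$, in probability. The error satisfies the linear equation
$$
\dot\eta_t=\bigl[\hat v_t(\hat z_t)-\hat v_t(z_t)\bigr]+\bigl[\hat v_t(z_t)-\dot z_t\bigr]=\hat A_t\eta_t+\frac{G_t}{\hat p_t(z_t)},\qquad\eta_0=0.
$$
Let $\hat\Psi$ solve $\frac{d}{dt}\hat\Psi_t=-\hat\Psi_t\hat A_t$ with $\hat\Psi_1=I$, and put $\hat M_t=\hat\Psi_t/\hat p_t(z_t)$. Then $\frac d{dt}(\hat\Psi_t\eta_t)=\hat M_tG_t$, so
$$
\boxed{\ \hat R(x)-R(x)=\int_0^1\hat M_tG_t\,dt.\ } \tag{9}
$$

We claim that $\hat M\to M$ in $C^1[0,1]$, in probability. For the numerator, Gronwall's inequality gives $\hat\Psi\to\Psi$ uniformly. Their differential equations then give uniform convergence of the derivatives. For the denominator, (3) gives
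$$
\frac{d}{dt}\hat p_t(z_t)=-\operatorname{div}\hat f_t(z_t)+\dot z_t\cdot\nabla\hat p_t(z_t),
$$
and the same identity holds without hats. By Lemma 3, $\hat p_t(z_t)$ therefore converges in $C^1[0,1]$ to the positive function $p_t(z_t)$. This proves the claim.

Put $N_t=\hat M_t-M_t$. By Lemma 2, $|S_1|+\int_0^1|S_t|\,dt$ has expectation $O(r)$. Integration by parts gives
$$
\int_0^1N_tG_t\,dt=N_1S_1-\int_0^1\dot N_tS_t\,dt=o_P(r).
$$
Hence (9) becomes $\hat R(x)-R(x)=\int_0^1M_tG_t\,dt+o_P(r)$. Theorem 1 follows from Lemma 2 and Slutsky's lemma. ∎

## 3. The log-concave case

**Lemma 4.** *Condition (U) implies (A1) for every $x$.*

*Proof.* Here $q(z,\delta)=p_0(z)p_1(z+\delta)>0$. Under (U), $\nabla\phi_j$ is Lipschitz and $p_j(y)\le Ce^{-\alpha|y|^2/4}$.

**Smoothness.** Each derivative of $p_j$ of order at most $\ell$ is $p_j$ times a polynomial of degree at most $\ell$ in the derivatives of $\phi_j$ of orders $1,\dots,\ell$. On the unit ball $B_y$ centered at $y$, these derivatives of $\phi_j$ have suprema and $(\beta-\ell)$-Hölder constants $O(1+|y|)$. On the same ball, $p_j$ has Lipschitz constant $O\bigl((1+|y|)\sup_{B_y}p_j\bigr)$. Thus
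$$
\|p_j\|_{C^\beta(B_y)}\le C(1+|y|)^{\ell+1}\sup_{B_y}p_j\le Ce^{-|y|}.
$$
The product rule gives
$$
\|q(\cdot,\delta)\|_{C^\beta(B_y)}\le Ce^{-|y|-|y+\delta|}\le Ce^{-|\delta|}.
$$
This is uniform in $y$, so the required bound holds on $\mathbb R^d$.

**Existence of the path.** Given $X_t=z$, the vector $\Delta$ has density proportional to $e^{-V}$, where
$$
V(\delta)=\phi_0(z-t\delta)+\phi_1(z+(1-t)\delta).
$$
Since $t^2+(1-t)^2\ge\frac12$, the function $V$ is $\frac\alpha2$-strongly convex. Also $|\nabla V(0)|\le C(1+|z|)$. Take expectations under this conditional law. Integration by parts, strong convexity and Jensen's inequality give, in turn,
$$
d=\mathbb E[\Delta\cdot\nabla V(\Delta)]\ \ge\ \mathbb E\bigl[\Delta\cdot\nabla V(0)+\tfrac\alpha2|\Delta|^2\bigr]\ \ge\ -C(1+|z|)\,|v_t(z)|+\tfrac\alpha2|v_t(z)|^2.
$$
Hence $|v_t(z)|\le C(1+|z|)$. The smoothness bound makes $v$ a $C^1$ field, as at the start of Section 2. A $C^1$ field of linear growth has trajectories on all of $[0,1]$. ∎

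This completes the proof of [5, Theorem 8], without (U4).

## 4. Why $d\ge2$ is needed

The bound (7) is not integrable when $d=1$. In that dimension, formula (2) can fail.

Let $X_0,X_1$ be independent standard normal variables, with distribution function $F$ and density $\varphi$. Assume (A2) and (A3). Lemma 3 and the consistency of $\hat z$ did not use $d\ge2$, so they still hold.

Put $\hat F_t(z)=\int_{-\infty}^z\hat p_t$. By (3), $\partial_t\hat F_t=-\hat f_t$, so $\hat F_t(\hat z_t)$ is constant in $t$. The same argument without hats gives $R(x)=x$. Therefore
$$
\bigl(\varphi(x)+o_P(1)\bigr)\bigl(\hat R(x)-x\bigr)=\hat F_1(\hat R(x))-\hat F_1(x)=\hat F_0(x)-\hat F_1(x).
$$
The right side is a mean of bounded, centered i.i.d. variables. As $h\to0$, the $i$th variable converges almost surely to $\mathbf 1\{X_{0i}\le x\}-\mathbf 1\{X_{1i}\le x\}$. By Lyapunov's theorem,
$$
\sqrt n\,\bigl(\hat R(x)-x\bigr)\Rightarrow N\Bigl(0,\ \frac{2F(x)(1-F(x))}{\varphi(x)^2}\Bigr).
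$$
Formula (2) gives $\pi e^{x^2/2}$ instead, which is the value stated in [5, Corollary 1 and the example after it]. At $x=1$, the limiting variance is about $4.56$, while that formula gives about $5.18$. So the variance in that one-dimensional corollary needs correction.

## Appendix. Well-posedness on a compact convex support

The basic result of [5] for bounded supports, their Theorem 9, also has a short proof. It is independent of everything above.

**Proposition 5.** *Let $\Omega\subset\mathbb R^d$ be compact and convex with nonempty interior. Let $X_0,X_1$ be independent, with densities that vanish off $\Omega$ and are continuous and positive on $\Omega$. Suppose $|p_j(y)-p_j(y')|\le C\kappa(|y-y'|)$ on $\Omega$, where $\kappa$ is a nondecreasing modulus with $\int_0^1du/(u+\kappa(u))=\infty$. Then for each interior point $x$, equation (1) has a unique absolutely continuous solution on $[0,1]$.*

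*Proof.* Fix $t$. The function $q_t(z,\cdot)$ is supported on the convex set
$$
T(z)=\{\delta:\ z-t\delta\in\Omega,\ z+(1-t)\delta\in\Omega\},
$$
which contains $0$. On this set, $q_t(z,\cdot)$ lies between two positive constants and $|\delta|\le\operatorname{diam}\Omega$. In particular, $|v|\le\operatorname{diam}\Omega$ in the interior of $\Omega$.

Let $z,z'\in\Omega$ be at distance at least $\varepsilon$ from $\partial\Omega$, labelled so that $\operatorname{vol}T(z')\le\operatorname{vol}T(z)$. Suppose $\lambda=|z-z'|/\varepsilon\in(0,1]$. Then $z'=(1-\lambda)z+\lambda w$ for some $w\in\Omega$. Convexity gives $(1-\lambda)T(z)\subset T(z)\cap T(z')$, so
$$
\operatorname{vol}\bigl(T(z)\,\triangle\,T(z')\bigr)\le2d\lambda\operatorname{vol}T(z).
$$
We also have $p_t(z)\ge c\operatorname{vol}T(z)$ and
$$
p_t(z)\bigl(v_t(z)-v_t(z')\bigr)=\int\bigl(\delta-v_t(z')\bigr)\bigl(q_t(z,\delta)-q_t(z',\delta)\bigr)\,d\delta.
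$$
Splitting the integral over the intersection and the symmetric difference yields, uniformly in $t$,
$$
|v_t(z)-v_t(z')|\le C\bigl(\kappa(|z-z'|)+|z-z'|/\varepsilon\bigr).
$$
By Carathéodory's existence theorem and Osgood's uniqueness criterion, (1) has a unique solution for as long as it stays in the interior.

Along this solution, $m_t:=z_t+(1-t)v_t(z_t)=\mathbb E[X_1\mid X_t=z_t]$ lies in $\Omega$. Also $\frac d{dt}\frac{z_t}{1-t}=\frac{m_t}{(1-t)^2}$ almost everywhere. Hence
$$
z_t=(1-t)x+(1-t)\int_0^t\frac{m_s}{(1-s)^2}\,ds\ \in\ (1-t)x+t\Omega.
$$
(A related convex-hull estimate appears in [1, Theorem 4.3].) It follows that $\operatorname{dist}(z_t,\partial\Omega)\ge(1-t)\operatorname{dist}(x,\partial\Omega)$, the bound found in [5]. So the solution stays in the interior for $t<1$. Being Lipschitz, it extends uniquely to $t=1$. ∎
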